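\documentclass[a4paper,fleqn,reqno]{amsart}
\usepackage{amssymb,tikz}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\nome}{\mathsf{q}}
\newcommand{\La}{\Lambda}
\newcommand{\Pint}{\Pi_{\mathrm{int}}}
\newcommand{\Pall}{\Pi_{\mathrm{all}}}

\begin{document}

\title[Factorized DWPF's from one double sum]
{Factorized domain wall partition functions of two elliptic
height models from one double sum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the product formulas of Foda, Wheeler and
Zuparic for the domain wall partition functions of
{\bf 1.} their Felderhof-type elliptic height model, and
{\bf 2.} the $gl(1|1)$ height model of Deguchi and Martin.
We place an extra height at the centre of each face and evaluate one
finite sum in two orders. The Yang-Baxter equations are not needed.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

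\subsection{Factorization in elliptic height models}
Foda, Wheeler and Zuparic \cite{fwz} showed that the domain wall
partition function (DWPF) is a product of theta functions in
{\bf 1.} a Felderhof-type model with external fields, and
{\bf 2.} the Perk-Schultz-type $gl(1|1)$ model of \cite{dm}.
Their proof is of Izergin-Korepin type. It finds the
quasi-periodicity of the DWPF in one rapidity, locates zeros using the
Yang-Baxter equations, applies a factorization theorem for theta
functions, and fixes the remaining constant by freezing a row and a
column. The argument has to be run once for each model. The later
treatments that we know of \cite{zuparic,wheeler,motegi} use the same
method.

\subsection{Factorization in domino tilings}
Robbins and Rumsey \cite{rr} introduced compatible pairs of
alternating sign matrices of consecutive sizes. Elkies, Kuperberg,
Larsen and Propp \cite{eklp} identified these pairs with domino
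tilings of the Aztec diamond, and counted them by summing first over
either member of the pair. Propp \cite{propp} gave a reduction for
arbitrary weights. The work closest to ours is that of Boutillier and
de Tili\`ere \cite[Theorem 16]{bdt}, who use spider moves and vertex
contractions to obtain a product formula for the Aztec diamond with
Fock's theta function weights \cite{fock}.

\subsection{Summary of results}
We prove both formulas of \cite{fwz}, for all lattice sizes,
rapidities and fields, from one recursion. The double sum that we use
is that of \cite{rr,eklp}, its weights are of Fock's form, and the
recursion is the counterpart for heights of the genus one case of
\cite{bdt}. What we add are two observations:
{\bf 1.} Up to factors that telescope, {\it both} partial sums are the
Felderhof-type DWPF, one of size $L$ and one of size $L-1$, and
{\bf 2.} The $gl(1|1)$ model is a specialization of the
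Felderhof-type weights, so it needs no separate induction.

The proof uses one classical theta function identity, in a single
form, and no result from the works above. It involves no Yang-Baxter
equations, no study of the zeros or periods of the DWPF, no
determinants and no graph transformations.

\subsection{Outline of paper}
Section {\bf 1} fixes the setting common to the two models. The
recursion and the Felderhof-type formula are in Section {\bf 2}. The
$gl(1|1)$ formula is deduced in Section {\bf 3}, and we end with
remarks in Section {\bf 4}.

\section{Height models}

\subsection{Faces and corners}
The lattice has faces $f_{ij}$, $1\le i,j\le L$, and corners $(i,j)$,
$0\le i,j\le L$, where $i$ increases downwards and $j$ to the right.
When one face $f_{ij}$ is under discussion, we label its corners
\[
1=(i-1,j-1),\qquad 2=(i-1,j),\qquad 3=(i,j-1),\qquad 4=(i,j),
\]
as in Figure {\bf \ref{stars}}, and drop the indices $i,j$.

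\subsection{Heights and restrictions}
In both models, the heights are encoded by integers $n_{ij}$ on the
corners. A {\it configuration} is an array $n$ that increases by $0$
or $1$ along each edge, going right or down, and satisfies the domain
wall boundary conditions (DWBC's)
\begin{equation}
n_{0j}=n_{i0}=0,\qquad n_{Lj}=j,\qquad n_{iL}=i.
\label{dwbc}
\end{equation}
Each face then has one of six types, according to the value of
$(n_2-n_1,\,n_3-n_1,\,n_4-n_1)$:
\[
\begin{array}{cccccc}
a_+&a_-&b_+&b_-&c_+&c_-\\
(0,0,0)&(1,1,2)&(1,0,1)&(0,1,1)&(0,0,1)&(1,1,1)
\end{array}
\]
Given a weight $W$ for each face and type, the DWPF is
$Z(W)=\sum_{n}\prod_{\rm faces}W$.

\subsection{Edge factors}
Attach a number $g_e\ne0$ to each edge $e$, and for each face set
\begin{equation}
G=\frac{g_{\rm bottom}^{\,n_4-n_3}\;g_{\rm right}^{\,n_4-n_2}}
       {g_{\rm top}^{\,n_2-n_1}\;g_{\rm left}^{\,n_3-n_1}}.
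\label{G}
\end{equation}
In the product over all faces, the interior edges cancel. By
(\ref{dwbc}), every configuration therefore gives the same value
\begin{equation}
\prod_{\rm faces}G=
\prod_{e\ \text{on the lower or right boundary}}g_e.
\label{telescope}
\end{equation}

\subsection{Elliptic functions and an identity}
For $I,I'>0$ and $\nome=e^{-\pi I'/I}$, let
\[
[z]=\sin\frac{\pi z}{2I}\prod_{k\ge1}
\Bigl(1-2\nome^{2k}\cos\frac{\pi z}{I}+\nome^{4k}\Bigr)(1-\nome^{2k}).
\]
This function is odd and entire, its zeros are simple and form the
lattice $2I\mathbb Z+2\ii I'\mathbb Z$, and it satisfies
$[z+2I]=-[z]$ and $[z+2\ii I']=-\nome^{-1}e^{-\pi\ii z/I}[z]$.
Writing $\langle a,b\rangle=[a+b][a-b]$, the three-term identity of
Weierstrass (see \cite{koornwinder}) is
\begin{equation}
\langle a,b\rangle\langle c,d\rangle
-\langle a,c\rangle\langle b,d\rangle
+\langle a,d\rangle\langle b,c\rangle=0.
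\label{weierstrass}
\end{equation}

\noindent{\it Proof.} We recall the standard argument. The left side
vanishes at $a=\pm b$. For generic $b$ and $c$, its quotient by
$\langle a,b\rangle$ is thus entire and doubly periodic in $a$, hence
constant, and it vanishes at $a=c$. \hfill$\square$

\section{A Felderhof-type height model}

\subsection{Notation}
Row $i$ has rapidity $u_i$ and field $p_i$, column $j$ has rapidity
$v_j$ and field $q_j$, and $h$ is the height at the corner $(0,0)$.
All of these are complex. We use the variables
\[
x_i=u_i+p_i,\quad y_i=u_i-p_i,\quad
s_j=v_j+q_j,\quad t_j=v_j-q_j,\quad \lambda=2h.
\]
To the corner $(i,j)$ we attach
\[
\lambda_{ij}=\lambda+\sum_{k\le i}(x_k-y_k)+\sum_{k\le j}(s_k-t_k),
\qquad \La_{ij}=[\lambda_{ij}],
\]
and to the face $f_{ij}$ we attach
\[
M_{ij}=[\lambda_{i-1,j-1}+s_j-y_i],\qquad
N_{ij}=[\lambda_{i-1,j-1}+x_i-t_j].
\]
None of these depends on the configuration. Fix any square roots
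$\rho_{ij}=\La_{ij}^{1/2}$, $\alpha_i=[x_i-y_i]^{1/2}$ and
$\beta_j=[s_j-t_j]^{1/2}$.

\subsection{The weights}
The weights $W$ of the six types are
\begin{equation}
\begin{aligned}
a_+&=[x-t],\quad&
b_+&=\frac{\rho_1\rho_4}{\rho_2\rho_3}\,[y-t],\quad&
c_+&=\frac{\alpha\beta}{\rho_2\rho_3}\,M,\\
a_-&=[s-y],&
b_-&=\frac{\rho_1\rho_4}{\rho_2\rho_3}\,[x-s],&
c_-&=\frac{\alpha\beta}{\rho_2\rho_3}\,N.
\end{aligned}
\label{W}
\end{equation}
We allow any $I$, and normalize the DWPF as
\[
F=\frac{Z(W)}{C},\qquad
C=\frac{\prod_{i=1}^L\alpha_i\beta_i}{\rho_{0L}\,\rho_{L0}}.
\]

\subsection{The case $I=1$}
This case is the model of \cite{fwz}. There the heights are
$h_{ij}=\frac12\lambda_{ij}-n_{ij}$, the DWBC's are (\ref{dwbc}), and
the weights are written in terms of the top-left height of the face.
In our notation, they are (\ref{W}) with each $\lambda_k$ replaced by
$\lambda_k-2n_1$. Since $[z-2]=-[z]$, we fix the branches by
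$[z-2]^{1/2}=\ii\,[z]^{1/2}$.\footnote{The branches are left implicit
in \cite{fwz}. Some rule is needed, since already for $L=2$ they
decide the relative sign of the two configurations. Using $-\ii$
throughout gives the same weights.} The replacement then has no effect.
In $b_\pm$ the powers of $\ii$ cancel, and in $c_\pm$ the numerator
and the denominator both acquire the sign $(-1)^{n_1}$.

\subsection{Two rescaled sets of weights}
We take the parameters to be generic for now, so that nothing we
divide by vanishes. In (\ref{G}), choose
$g_e=\alpha_i/(\rho\tilde\rho)$ on the vertical edges of row $i$ and
$g_e=\beta_j/(\rho\tilde\rho)$ on the horizontal edges of column $j$,
where $\rho,\tilde\rho$ are the roots at the two ends of $e$. Define
\[
P=\frac{W}{\La_4\,G},\qquad D=\frac{W\,G}{\La_1},\qquad
\kappa=\frac{[x-y][s-t]}{\La_1\La_2\La_3\La_4}.
\]
All square roots disappear from $P$ and $D$:
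\begin{equation}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\text{type}&G&P&D\\ \hline
a_+&1&[x-t]/\La_4&[x-t]/\La_1\\
a_-&\La_1/\La_4&[s-y]/\La_1&[s-y]/\La_4\\
b_+&\rho_1\rho_2/(\rho_3\rho_4)&[y-t]/\La_2&[y-t]/\La_3\\
b_-&\rho_1\rho_3/(\rho_2\rho_4)&[x-s]/\La_3&[x-s]/\La_2\\
c_+&\alpha\beta/(\rho_2\rho_3\La_4)&M&\kappa M\\
c_-&\rho_2\rho_3\La_1/(\alpha\beta)&\kappa N&N
\end{array}
\label{PD}
\end{equation}
Both sets satisfy the free fermion condition $a_+a_-+b_+b_-=c_+c_-$,
that is,
\begin{equation}
\frac{[x-t][s-y]}{\La_1\La_4}+\frac{[y-t][x-s]}{\La_2\La_3}=\kappa MN.
\label{ff}
\end{equation}
This is (\ref{weierstrass}) at
$(a,b,c,d)=(\lambda_1+p+q,\;p+q,\;p-q,\;u-v)$.

\subsection{The lattice of centres}
For $L\ge2$, the centres of the faces are the corners of a lattice of
size $L-1$, whose data we mark with primes. Its corner $(i-1,j-1)$ is
the centre of $f_{ij}$, and its face $f'_{ij}$ is centred on the
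interior corner $(i,j)$ of the original lattice. We give it the
parameters
\begin{equation}
x'_i=x_i,\quad y'_i=y_{i+1},\quad s'_j=s_{j+1},\quad t'_j=t_j,\quad
\lambda'=\lambda+s_1-y_1.
\label{primed}
\end{equation}
Then $\lambda'_{i-1,j-1}=\lambda_{i-1,j-1}+s_j-y_i$, so that
\begin{equation}
\La'_{i-1,j-1}=M_{ij},\qquad N'_{ij}=\La_{ij}.
\label{swap}
\end{equation}

\subsection{Properties of the partition function}
Let $\Pall$ be the product of $\La_{ij}$ over all corners, and $\Pint$
the product over the interior corners, $1\le i,j\le L-1$.

\subsubsection{Property 1: Rescaling} We have
\[
Z(P)\,\Pint=F,\qquad
Z(D)\,\Pall=F\prod_{i=1}^{L}[x_i-y_i][s_i-t_i].
\]

\noindent{\it Proof.} Let $H$ be the product of $\La_{ij}$ over the
corners on the lower and right boundaries, other than $(L,0)$ and
$(0,L)$. Using (\ref{telescope}) for the first product,
\[
\prod_{\rm faces}G=\frac{C}{H},\qquad
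\prod_{\rm faces}\La_4=H\,\Pint,\qquad
\prod_{\rm faces}\La_1=\frac{\Pall}{H\La_{0L}\La_{L0}}.
\]
Hence $Z(P)\,\Pint=Z(W)/C$ and
$Z(D)\,\Pall=Z(W)\,C\La_{0L}\La_{L0}$. Finally,
$C^2\La_{0L}\La_{L0}=\prod_i\alpha_i^2\beta_i^2$. \hfill$\square$

\subsubsection{Property 2: Duality} For $L\ge2$,
\[
Z(P)\,\Pint=Z'(D')\,\Pall'.
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
\draw[thick] (0,0) rectangle (2,2);
\draw[dashed] (0,0)--(2,2) (0,2)--(2,0);
\foreach \a/\b in {0/0,0/2,2/0,2/2} \fill (\a,\b) circle (2pt);
\draw[fill=white] (1,1) circle (2pt);
\node[above left] at (0,2) {$n_1$};
\node[above right] at (2,2) {$n_2$};
\node[below left] at (0,0) {$n_3$};
\node[below right] at (2,0) {$n_4$};
\node at (1.35,1) {$m$};
\node at (0.68,1.68) {$K_1$}; \node at (1.32,1.68) {$K_2$};
\node at (0.68,0.32) {$K_3$}; \node at (1.32,0.32) {$K_4$};
\begin{scope}[xshift=4.5cm]
\draw[thick] (-0.2,1)--(2.2,1) (1,-0.2)--(1,2.2);
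\draw[dashed] (0,0)--(2,2) (0,2)--(2,0);
\foreach \a/\b in {0/0,0/2,2/0,2/2}
  \draw[fill=white] (\a,\b) circle (2pt);
\fill (1,1) circle (2pt);
\node[above left] at (0,2) {$m_1$};
\node[above right] at (2,2) {$m_2$};
\node[below left] at (0,0) {$m_3$};
\node[below right] at (2,0) {$m_4$};
\node at (1.42,1.13) {$n$};
\node at (0.65,1.7) {$J_1$}; \node at (1.35,1.7) {$J_2$};
\node at (0.65,0.3) {$J_3$}; \node at (1.35,0.3) {$J_4$};
\end{scope}
\end{tikzpicture}
\caption{The diagonals at the centre of a face (left), and at an
interior corner (right).}
\label{stars}
\end{figure}

\noindent{\it Proof.} Join the centre of each face to its four corners
by {\it diagonals}. Put integers $n$ on the corners, subject only to
(\ref{dwbc}), and integers $m$ on the centres. Give the four diagonals
of a face the exponents
\[
e_1=m-n_1,\qquad e_2=n_2-m,\qquad e_3=n_3-m,\qquad e_4=m+1-n_4,
\]
and the weights
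\[
K_1=\frac{[s-y]}{\La_1M},\qquad K_2=\frac{[y-t]}{\La_2M},\qquad
K_3=\frac{[x-s]}{\La_3M},\qquad K_4=\frac{[x-t]}{\La_4M}.
\]
Call $(n,m)$ {\it compatible} if every exponent is $0$ or $1$, and let
\[
\Omega=\sum_{(n,m)\ \rm compatible}\ \prod_{\rm faces}
K_1^{e_1}K_2^{e_2}K_3^{e_3}K_4^{e_4}.
\]

\smallskip\noindent{\it The boundary.} If a side of $f_{ij}$ lies on
the boundary, then by (\ref{dwbc}) the two diagonals ending on that
side have opposite exponents. Compatibility forces both to be $0$. This
means $m=0$ along the upper and left boundaries, $m=j-1$ along the
lower one, and $m=i-1$ along the right one. So the diagonals that end
on the boundary contribute the factor $1$, and the conditions on them
say exactly that $m$ satisfies the DWBC's of the lattice of centres.

\smallskip\noindent{\it The restrictions.} Take an interior edge, with
values $n,\tilde n$ at its ends and $m,\tilde m$ at the two adjacent
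centres, where the tilde marks the lower or right member of each pair.
In a compatible pair, the four numbers
\[
n-m,\qquad \tilde n-m,\qquad \tilde m-n,\qquad \tilde n-\tilde m
\]
lie in $\{0,1\}$. Each of $\tilde n-n$ and $\tilde m-m$ is both a sum
of two of these numbers and a difference of two of them, so it also
lies in $\{0,1\}$. Thus $n$ and $m$ are configurations of their
respective lattices.

\smallskip\noindent{\it Summing over $m$ first.} Fix a configuration
$n$. The centres are then summed independently. The second and third
columns below list the allowed values at a centre, and the resulting
sum, for each type of face of $n$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c||c|c||c|c}
\text{type}&m-n_1&\text{sum over }m&n-m_1&\text{sum over }n\\ \hline
a_+&0&K_4&0&J_1\\
a_-&1&K_1&1&J_4\\
b_+&0&K_2&1&J_3\\
b_-&0&K_3&1&J_2\\
c_+&0&1&0,\,1&J_1J_4+J_2J_3\\
c_-&0,\,1&K_2K_3+K_1K_4&1&1
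\end{array}
\]
By (\ref{PD}) and (\ref{ff}), the third column is $P/M$. By
(\ref{swap}), the product of $M$ over all faces is $\Pall'$. Hence
$\Omega=Z(P)/\Pall'$.

\smallskip\noindent{\it Summing over $n$ first.} Fix a configuration
$m$ of the lattice of centres. The interior corners are then summed
independently. The corner $(i,j)$ is corner $4,3,2,1$ of the faces
$f_{ij}$, $f_{i,j+1}$, $f_{i+1,j}$, $f_{i+1,j+1}$ respectively, and
their centres are the corners $1,2,3,4$ of $f'_{ij}$. The four
diagonals at $(i,j)$ therefore have the exponents
\[
m_1+1-n,\qquad n-m_2,\qquad n-m_3,\qquad m_4-n,
\]
and, by (\ref{primed}) and (\ref{swap}), the weights
\[
J_1=\frac{[x'-t']}{\La'_1N'},\qquad J_2=\frac{[x'-s']}{\La'_2N'},\qquad
J_3=\frac{[y'-t']}{\La'_3N'},\qquad J_4=\frac{[s'-y']}{\La'_4N'}.
\]
The last two columns of the table list the allowed values at the
corner, and the resulting sum, for each type of face of $m$. By
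(\ref{PD}) and (\ref{ff}) on the primed lattice, the last column is
$D'/N'$. By (\ref{swap}), the product of $N'$ over all primed faces is
$\Pint$. Hence $\Omega=Z'(D')/\Pint$, and comparing the two values of
$\Omega$ proves the property. \hfill$\square$

\subsection{The domain wall partition function}
We can now read off the first formula of \cite{fwz}.

\subsection*{Theorem 1}
For all $L\ge1$, and all parameters for which the weights (\ref{W})
are defined,
\begin{equation}
\boxed{
\begin{aligned}
Z(W)={}&
\frac{\prod_{j=1}^L[2p_j]^{\frac12}[2q_j]^{\frac12}}
{[2(h+\sum_{j}p_j)]^{\frac12}\,[2(h+\sum_{j}q_j)]^{\frac12}}\,
\Bigl[2h+\sum_{j=1}^L(v_j-u_j+p_j+q_j)\Bigr]\\
&\times\prod_{1\le j<k\le L}[u_j-u_k+p_j+p_k]\,[v_k-v_j+q_j+q_k]
\end{aligned}}
\label{felderhof}
\end{equation}

\noindent{\it Proof.} The first factor is $C$, so for generic
parameters the claim is
\begin{equation}
F=\Bigl[\lambda+\sum_{j=1}^L(s_j-y_j)\Bigr]
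\prod_{1\le j<k\le L}[x_j-y_k][s_k-t_j].
\label{F}
\end{equation}
For $L=1$, the only face has type $c_+$, and $F=M_{11}$ as required.
For $L\ge2$, apply Property {\bf 1}, then Property {\bf 2}, then
Property {\bf 1} on the primed lattice:
\begin{equation}
F=Z(P)\,\Pint=Z'(D')\,\Pall'
=F'\prod_{j=1}^{L-1}[x_j-y_{j+1}][s_{j+1}-t_j].
\label{recursion}
\end{equation}
The last product consists of the factors of (\ref{F}) with $k=j+1$. By
induction and (\ref{primed}), $F'$ consists of the first bracket of
(\ref{F}) and the factors with $k\ge j+2$. This proves (\ref{F}).

The argument holds for every choice of square roots. Any parameter
point at which the weights are defined is a limit of generic points,
whose roots can be chosen to converge to the given ones. So
(\ref{felderhof}) holds there by continuity. \hfill$\square$

\section{A Perk-Schultz-type $gl(1|1)$ height model}

\subsection{Notation, heights and restrictions}
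The heights are now vectors $h_+\hat e_++h_-\hat e_-\in\mathbb Z^2$,
and each step to the right or down adds $\hat e_+$ or $\hat e_-$. The
DWBC's prescribe steps $\hat e_+$ along the upper and left boundaries,
and steps $\hat e_-$ along the other two. The height at $(i,j)$ thus
exceeds that at $(0,0)$ by $(i+j-n_{ij})\hat e_++n_{ij}\hat e_-$,
where $n$ is a configuration.

The weights depend on a height through the scalars
$h_{+-}=h_++h_-+\omega_{+-}$ and $h_{-+}=-h_{+-}$, where $\omega_{+-}$
is a constant.\footnote{This is the convention of the Deguchi-Martin
model, $h_{\mu\nu}=\mu h_\mu-\nu h_\nu+\omega_{\mu\nu}$ with $\omega$
antisymmetric; see \cite[Section 2.2]{motegi}. The definition printed
in \cite{fwz} omits the signs, which matter for $h_{-+}$.} In this
Section, $h$ is the value of $h_{+-}$ at $(0,0)$. Its value at the
top-left corner of $f_{ij}$ is then $\eta=h+i+j-2$ in every
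configuration.

\subsection{The weights}
With $z=u_i-v_j$, the weights $W^{\rm PS}$ of $f_{ij}$ are
\[
a_\pm=\frac{[1\pm z]}{[1]},\qquad
b_\pm=\frac{[z]\,[\eta\mp1]}{[1]\,[\eta]},\qquad
c_\pm=\frac{[\eta\mp z]}{[\eta]}.
\]
Here $I$ is arbitrary, subject to $[1]\neq0$.

\subsection{The DWPF}
The second formula of \cite{fwz} is a special case of Theorem {\bf 1}.

\subsection*{Theorem 2}
For all $L\ge1$, and all parameters for which the weights are defined,
\begin{equation}
\boxed{
Z(W^{\rm PS})=
\frac{[h+L-1-\sum_{k=1}^L(u_k-v_k)]}{[h+L-1]}
\prod_{1\le j<k\le L}\frac{[1+u_j-u_k]}{[1]}\,\frac{[1-v_j+v_k]}{[1]}}
\label{ps}
\end{equation}

\noindent{\it Proof.} By continuity, we may take $h$ generic. In
(\ref{W}), set $p_i=q_j=\frac12$ and $\lambda=h-1$. Choose all
$\alpha_i$ and $\beta_j$ equal, and let $\rho_{ij}$ depend only on
$i+j$. On every face, $\alpha\beta=[1]$, $\rho_2=\rho_3$, and
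\[
\La_1=[\eta-1],\quad \La_2=[\eta],\quad \La_4=[\eta+1],\quad
M=[\eta-z],\quad N=[\eta+z].
\]
So $[1]\,W^{\rm PS}$ agrees with $W$, except that $b_\pm$ is
multiplied by $(\rho_1/\rho_4)^{\pm1}$. This multiplier is the factor
(\ref{G}) for $g_e=\rho\tilde\rho$ on vertical edges and
$g_e=1/(\rho\tilde\rho)$ on horizontal edges. In (\ref{telescope}),
the right boundary cancels the lower boundary, so
$Z(W^{\rm PS})=[1]^{-L^2}Z(W)$. Substituting (\ref{F}) and
$C=[1]^L/[h+L-1]$ gives (\ref{ps}). \hfill$\square$

\section{Remarks}

Apart from continuity, the proof of (\ref{F}) uses only that $[z]$ is
odd and satisfies (\ref{weierstrass}). It applies unchanged to
$[z]=\sin z$ and to $[z]=z$. The condition $I=1$ serves only to write
the Felderhof-type weights in terms of the heights $h_{ij}$.

The link with Section {\bf 0.2} is as follows. The exponents of the
four diagonals around an interior edge add up to $1$. The diagonals
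with exponent $1$ therefore match the interior edges in pairs, and this
matching is a domino tiling of the Aztec diamond of order $L-1$. Up to
signs and conventions, the $K_k$ are Fock's weights in genus one, so
$\Omega$ is a dimer partition function of the kind computed in
\cite{bdt}. Working with heights replaces the graph transformations
used there by a change in the order of summation.

\end{document}
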